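# A two-variable proof that skew $K$-theoretic Schur $P$- and $Q$-functions are symmetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis and Marberg proved that the skew shifted stable Grothendieck polynomials $GP_{\lambda/\mu}$ and $GQ_{\lambda/\mu}$ are symmetric. We prove this directly from the tableau definition. After reducing to two variables, we fill the shape one diagonal at a time and check that a divided-difference identity is preserved. We also give a short proof of their description of the symmetric part of the multipeak algebra. Both proofs are self-contained.

## 1. Introduction

### Definitions

A *diagram* is a finite set $D\subset\mathbb Z^2$ of boxes, drawn in matrix coordinates. The box $(i,j)$ lies on *diagonal* $j-i$. Its *west* and *south neighbours* are $(i,j-1)$ and $(i+1,j)$, when these belong to $D$. Both lie on the preceding diagonal.

The *letters* are $1'<1<2'<2<\cdots$, and both $k'$ and $k$ have *value* $k$. A *tableau* on $D$ puts a finite nonempty set of letters in each box, subject to two rules. If a letter $a$ lies in some box, then

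- each letter $b$ in the box immediately to its right has $a\le b$, with equality only if $a$ is unprimed;
- each letter $b$ in the box immediately below it has $a\le b$, with equality only if $a$ is primed.

A box with entry $S$ has weight $\beta^{|S|-1}\prod_{a\in S}x_{\mathrm{value}(a)}$. The weight of a filling is the product over its boxes. Let $V\subseteq D$ be a set of boxes having neither a west nor a south neighbour. Define
$$F_{D,V}\in\mathbb Z[\beta][[x_1,x_2,\dots]]$$
to be the total weight of the tableaux on $D$ with no primed letters in $V$.

A strict partition $\lambda$ has shifted diagram $SD_\lambda=\{(i,j):1\le i\le j<i+\lambda_i\}$. For strict partitions $\mu\subseteq\lambda$, let $D=SD_\lambda\setminus SD_\mu$ and let $V$ be its set of boxes on diagonal $0$. Then
$$GP_{\lambda/\mu}=F_{D,V},\qquad GQ_{\lambda/\mu}=F_{D,\varnothing}.$$
We write $GP_\lambda$ and $GQ_\lambda$ when $\mu$ is empty.

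A composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ is a *peak composition* if $\alpha_r\ge2$ for all $r<\ell$. Let $Z_\alpha$ be the diagram with rows of lengths $\alpha_1,\dots,\alpha_\ell$ in which each new row starts directly below the last box of the previous row. Let $V$ consist of the first boxes of the rows. The *multipeak quasisymmetric functions* are
$$\bar K_\alpha=F_{Z_\alpha,V},\qquad K_\alpha=F_{Z_\alpha,\varnothing}.$$
Reading the entries row by row gives exactly the sequences of sets that define these functions in [LM1, §4.3].

### The theorems

Let $\mathcal S$ be the module of all symmetric series, with no bound on degree. Angle brackets denote the module of possibly infinite $\mathbb Z[\beta]$-linear combinations of a family.

**Theorem A** ([LM1, Theorem 5.5]). *For all strict partitions $\mu\subseteq\lambda$, the series $GP_{\lambda/\mu}$ and $GQ_{\lambda/\mu}$ are symmetric.*

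**Theorem B** ([LM1, Theorem 5.11 and Corollary 5.13]). *With $\nu$ ranging over strict partitions and $\alpha$ over peak compositions,*
$$\langle GP_\nu\rangle=\mathcal S\cap\langle\bar K_\alpha\rangle,\qquad \langle GQ_\nu\rangle=\mathcal S\cap\langle K_\alpha\rangle .$$
*The first module contains the second. Every $GP_{\lambda/\mu}$ lies in the first, and every $GQ_{\lambda/\mu}$ lies in the second.*

### Previous proofs

I know of two earlier routes to Theorem A.

1. Lewis and Marberg [LM1] express auxiliary series $GP_{\lambda/\!/\mu}$ and $GQ_{\lambda/\!/\mu}$ through box-adding operators. They verify four Yang–Baxter-type relations, two of which need eleven local cases in total. They then adapt a commutation theorem of Fomin and Kirillov [FK], separately for $P$ and $Q$, and finish by inclusion–exclusion. Kirillov and Naruse [KN] use the same operator method for $K$-theoretic Stanley symmetric functions.

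2. Ikeda and Naruse [IN, Theorem 9.1] settle the case $\mu=\varnothing$ by identifying the tableau sums with Hall–Littlewood-type symmetrizations. Their proof uses factorial deformations, divided-difference equations in the equivariant parameters, and localization. A branching rule then gives the symmetry of the auxiliary skew series [LM2, §2.2], and inclusion–exclusion again gives Theorem A. This deduction is short, but the difficulty lies in the cited straight-shape theorem.

Bender–Knuth-type involutions are known for ordinary shifted tableaux, which are the case $\beta=0$ [S1], and for the dual objects called shifted bar tableaux [LM2].

The proof of Theorem B in [LM1] uses linear multiextensions, several bijections, vertex-doubling operators, the basis theorem of [IN], and a triangularity result of Stembridge [S2].

### What is new

The contribution is the proofs. Theorem A follows from one induction on polynomials in two variables, with the invariant $(*)$ of Section 3. The induction treats $P$ and $Q$ together, and straight and skew shapes together. It needs no operator relations, auxiliary skew series or inclusion–exclusion. It assumes neither the straight case nor the case $\beta=0$.

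Theorem B then follows by removing one box and comparing leading terms. This argument also characterizes all four modules by explicit conditions; see (2) in Section 4. The Hopf-algebraic results of [LM1] are neither used nor reproved.

## 2. Two observations

The tableau rules are equivalent to the following condition at each box.

> **(L)** Every letter $a$ in the box satisfies $m\le a\le M'$, where $m$ is the largest value in its west neighbour and $M$ is the smallest value in its south neighbour. A missing neighbour imposes no bound.

Indeed, the letters allowed to the right of $m'$ and to the right of $m$ are the same, namely those $\ge m$. Likewise, the letters allowed above $M'$ or above $M$ are those $\le M'$. So the constraint on a box from the preceding diagonal depends only on the values there, and not on the primes.

Put
$$x\oplus y=x+y+\beta xy,\qquad w=x\oplus y .$$
Since $1+\beta(x\oplus y)=(1+\beta x)(1+\beta y)$, the total weight of the nonempty subsets of a set of letters is the $\oplus$-sum of their variables. For instance, with $x_1=x$ and $x_2=y$, the set $\{1,2'\}$ gives $w$ and the set $\{1,2',2\}$ gives $w\oplus y$.

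Write $F_{D,V}(x,y)$ for $F_{D,V}(x,y,0,0,\dots)$. The second observation is the standard first step of Bender and Knuth [BK].

**Lemma 1.** *Fix $k\ge 1$. For a tableau $T$ on $D$, let $E(T)$ be the set of boxes containing a letter of value $k$ or $k+1$. Then*
$$F_{D,V}=\sum_E g_E\,F_{E,V\cap E}(x_k,x_{k+1}),$$
*where $E$ ranges over the sets $E(T)$, and the series $g_E$ do not involve $x_k$ or $x_{k+1}$.*

*Proof.* Group the tableaux by the set $E=E(T)$ and by the letters of all other values in each box. Each such letter is either smaller than all of $k',k,(k+1)',k+1$ or larger than all of them. The rules compare letters two at a time. So within a group, these four letters can form any tableau on $E$ with no primes in $V\cap E$. The weight of the group is therefore $F_{E,V\cap E}(x_k,x_{k+1})$ times a monomial in $\beta$ and the other variables. ∎

## 3. Proof of Theorem A

### Reduction to two variables

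Order $H=\{(i,j):1\le i\le j\}$ componentwise. Call a diagram in $H$ *convex* if it contains every box of $H$ lying between two of its boxes. The diagram $SD_\lambda\setminus SD_\mu$ is convex, being a difference of order ideals.

In a tableau $T$ on a convex diagram, letters weakly increase along this order, since one can walk from a box to any larger box by going east and then south. Hence each $E(T)$ is convex too.

Symmetry only needs to be checked for the transpositions $x_k\leftrightarrow x_{k+1}$. By Lemma 1, it suffices to prove the following.

**Proposition 2.** *Let $E$ be convex, and let $V$ be either empty or the set of boxes of $E$ on diagonal $0$. Then $F_{E,V}(x,y)$ is symmetric.*

### The invariant

We use only the values $1$ and $2$. We may assume that a tableau exists, since otherwise the polynomial is zero.

By convexity, the boxes of $E$ on each diagonal are consecutive. If $E$ contains $(i,j)$ and $(i+1,j+1)$, then it contains $(i,j+1)$, and it contains $(i+1,j)$ unless $i=j$. Rule (L) at $(i,j+1)$ forces $m<M$. Therefore each diagonal has at most two boxes, and every tableau satisfies:

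> **(D)** On a diagonal with two boxes, the upper box has only the value $1$ and the lower box has only the value $2$.

We fill the diagonals $0,1,2,\dots$ in turn, obeying (L), (D) and the restriction on $V$. At any stage, let $s$ be the total weight of the fillings made so far. Initially $s=1$, and at the end $s=F_{E,V}(x,y)$.

When the diagonal just filled is a single box, let $p$ be the total weight of the fillings in which that box has only the value $1$. Define $q$ in the same way for the value $2$. Put
$$A=(1+\beta y)\,p,\qquad B=(1+\beta x)\,q,\qquad \partial f=\frac{f(x,y)-f(y,x)}{x-y}.$$

**Claim.** *At every stage $s$ is symmetric. If the diagonal just filled is a single box, then*
$$s=w\,\partial A=-w\,\partial B. \tag{$*$}$$

The polynomial $\partial f$ is always symmetric, and it vanishes exactly when $f$ is symmetric. So $(*)$ implies that $s$ and $A+B$ are symmetric. Conversely, to prove $(*)$ it suffices to show that $A+B$ is symmetric and that $s$ equals one of $w\,\partial A$ and $-w\,\partial B$.

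### The induction

Assume the Claim at one stage, and mark the quantities at the next stage with tildes.

First suppose that the old diagonal is a single box $u$, adjacent to some box of the new diagonal. By convexity, the new diagonal consists of the box east of $u$, the box north of $u$, or both. These are Cases 1–3.

**Case 1: the box east of $u$.** If $u$ has only the value $1$, the available letters are $1,2',2$. Otherwise only $2$ is available. Thus
$$\tilde s=(w\oplus y)\,p+y(s-p),\qquad \tilde p=xp,\qquad \tilde q=(y\oplus y)\,p+y(s-p).$$
Using $(z\oplus y)-y=z(1+\beta y)$ and $y(1+\beta x)=w-x$, we obtain
$$\tilde s=ys+wA,\qquad \tilde A=xA,\qquad \tilde B=(w-x)(s+A).$$
Hence $\tilde A+\tilde B=\tilde s+\beta xy\,s$. The product rule $\partial(xA)=A+y\,\partial A$ gives
$$w\,\partial\tilde A=wA+ys=\tilde s .$$
So $\tilde s$ is symmetric, hence so is $\tilde A+\tilde B$, and $(*)$ holds.

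**Case 2: the box north of $u$.** If $u$ has only the value $2$, the available letters are $1',1,2'$. Otherwise only $1'$ is available. This is Case 1 under the exchanges $x\leftrightarrow y$, $p\leftrightarrow q$, $A\leftrightarrow B$ and $\partial\leftrightarrow-\partial$, which preserve $(*)$.

**Case 3: both boxes.** By (L) and (D), the north box may use $1'$, and may also use $1$ exactly when $u$ has only the value $2$. The east box may use $2$, and may also use $2'$ exactly when $u$ has only the value $1$. No other letters are available. Thus
$$\tilde s=x(y\oplus y)\,p+(x\oplus x)y\,q+xy(s-p-q)=xy\,(s+A+B),$$
which is symmetric.

**Case 4: all other situations.** Any west or south neighbour of a new box now lies on a two-box diagonal, so its value is fixed by (D). The available letters therefore do not depend on the earlier filling.

If there are no new boxes, then $\tilde s=s$.

Suppose there are two new boxes, $(i,j)$ and $(i+1,j+1)$. If $i=j$, they contribute $xy$ or $(x\oplus x)(y\oplus y)$, according to $V$. If $i<j$, the old diagonal consists of $(i+1,j)$ and either $(i,j-1)$ or $(i+2,j+1)$. The new entries are then forced to be $\{1\},\{2\}$ or $\{1'\},\{2'\}$ respectively, and contribute $xy$. In each case $s$ is multiplied by a symmetric factor.

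Suppose there is one new box. If the old diagonal has two boxes, then by convexity they are its two neighbours, and the available letters are $1,2'$. Otherwise it has no west or south neighbour. The available letters are then $1,2$ if it lies in $V$, and all four if not. Hence
$$(\tilde s,\tilde p,\tilde q)=s\cdot(w,\,x,\,y)\qquad\text{or}\qquad s\cdot(w\oplus w,\ x\oplus x,\ y\oplus y).$$
In both cases $\tilde A+\tilde B$ is symmetric. Since $s$ is symmetric, the equality $\tilde s=w\,\partial\tilde A$ follows from
$$\partial\big((1+\beta y)x\big)=1,\qquad \partial\big((1+\beta y)(2x+\beta x^2)\big)=2+\beta(x+y)+\beta^2xy=2+\beta w .$$

This proves the Claim, Proposition 2 and Theorem A. ∎

**Example.** The shape $(3,2)/(1)$ has diagonals of sizes $1,2,1$. For $GP$, the first gives $(s,A,B)=(w,\,w-y,\,w-x)$. Cases 3 and 4 then give $GP_{(3,2)/(1)}(x,y)=xy\,(2w+\beta xy)\,w$.

**Remark.** For $GP$ of a single row of length $n$ we have $p=x^n$. In that case $s=w\,\partial A$ is the two-variable form of Ikeda and Naruse's symmetrization formula [IN, Definition 2.1]. The proof shows that a formula of the same form holds at every one-box diagonal of every shape.

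## 4. Proof of Theorem B

Put $\ominus t=-t/(1+\beta t)$, so that $t\oplus(\ominus t)=0$. Define two modules of series.

- $\mathcal C$ consists of the quasisymmetric series $f$ such that, for every $k$, substituting $(x_k,x_{k+1})=(t,\ominus t)$ gives a series independent of $t$.
- $\mathcal C_+$ consists of those $f\in\mathcal C$ such that, for every $\ell$, the sum of the terms of $f$ involving exactly the variables $x_1,\dots,x_\ell$ is divisible by $\prod_{k\le\ell}(2+\beta x_k)$ in $\mathbb Z[\beta][[x_1,\dots,x_\ell]]$.

These are quasisymmetric versions of conditions in [IN, §3]. At $\beta=0$, the cancellation condition amounts to the generalized Dehn–Sommerville relations that describe the peak algebra; see [ABS]. The use of leading terms follows [S2, §3].

**Lemma 3.** *For every diagram $D$, we have $F_{D,V}\in\mathcal C$ and $F_{D,\varnothing}\in\mathcal C_+$.*

*Proof.* The rules depend only on primes and on the relative order of values, so $F_{D,V}$ is quasisymmetric.

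For cancellation, by Lemma 1 it suffices to show that $w$ divides $F_{E,V\cap E}(x,y)$ whenever $E\subseteq D$ is nonempty. Choose a box $c$ on the last nonempty diagonal of $E$. It is not the west or south neighbour of any box of $E$. Given a tableau on $E\setminus\{c\}$, rule (L) gives the total weight of the possible entries in $c$:

| Neighbours of $c$ | Total weight | Modulo $w$ |
|---|---|---|
| west only | $w\oplus y$ or $y$ | $y$ |
| south only | $w\oplus x$ or $x$ | $x$ |
| both | $w$ or $0$ | $0$ |
| neither | $w$ or $w\oplus w$ | $0$ |

The last column does not depend on the tableau. So, modulo $w$, adding $c$ multiplies the generating function by $y$, $x$ or $0$. The factor is $0$ when $E=\{c\}$, and divisibility follows by induction on $|E|$.

Now let $V=\varnothing$. Group the tableaux whose values are exactly $1,\dots,\ell$ according to the set of values in each box. By (L), within a group the letters of each value in each box are chosen independently. For each $k\le\ell$, take a box containing the value $k$ on the first diagonal where that value occurs. Its bounds, when present, satisfy $m<k<M$, so both $k'$ and $k$ are available. This choice contributes the factor $x_k\oplus x_k=x_k(2+\beta x_k)$. Hence the weight of each group is divisible by $\prod_{k\le\ell}(2+\beta x_k)$. ∎

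List the compositions by increasing size, and within each size in decreasing lexicographic order. The *leading term* of a nonzero quasisymmetric series is its first nonzero term $c\,x^\alpha=c\,x_1^{\alpha_1}\cdots x_\ell^{\alpha_\ell}$ in this list, where $c\in\mathbb Z[\beta]$.

**Lemma 4.** *Let $f\in\mathcal C$ have leading term $c\,x^\alpha$, where $\alpha$ has $\ell$ parts. Then $\alpha$ is a peak composition. If $f$ is symmetric, then $\alpha$ is a strict partition. If $f\in\mathcal C_+$, then $2^\ell$ divides $c$.*

*Proof.* Fix $k<\ell$ and put $n=\alpha_k+\alpha_{k+1}$. For $0\le a\le n$, let $c_a$ be the coefficient in $f$ of
$$x_k^a\,x_{k+1}^{n-a}\prod_{i\ne k,k+1}x_i^{\alpha_i}.$$
The series $f$ has no terms of degree below $|\alpha|$, and $\ominus t=-t+O(t^2)$. So cancellation gives
$$\sum_{a=0}^n(-1)^ac_a=0. \tag{1}$$
By quasisymmetry and the choice of $\alpha$, we have $c_a=0$ for $a>\alpha_k$, and $c_0=c_n=0$. Since $c_{\alpha_k}\neq0$, equation (1) forces $c_a\ne0$ for some $0<a<\alpha_k$. Thus $\alpha_k\ge2$.

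If $f$ is symmetric, then also $c_{n-a}=c_a\neq0$, so $n-a\le\alpha_k$. This gives $\alpha_{k+1}\le a<\alpha_k$.

Finally, the lowest-degree part of any multiple of $\prod_{k\le\ell}(2+\beta x_k)$ is divisible by $2^\ell$. This proves the last assertion. ∎

**Lemma 5.** *Let $\alpha$ be a peak composition with $\ell$ parts. The leading terms of $\bar K_\alpha$ and $K_\alpha$ are $x^\alpha$ and $2^\ell x^\alpha$. If $\alpha$ is a strict partition, the same holds for $GP_\alpha$ and $GQ_\alpha$.*

*Proof.* In both $Z_\alpha$ and $SD_\alpha$, the first box of row $r+1$ lies directly below a box that has a west neighbour. Rule (L) at the latter box gives $m<M$. By induction, all values in row $r$ are at least $r$.

Therefore no monomial precedes $x^\alpha$, and $x^\alpha$ arises only when each box of row $r$ holds a single letter of value $r$, for every $r$. In such a tableau the first letter of each row may be primed or not, and all other letters are unprimed. There are $2^\ell$ such tableaux, and exactly one has no primes in the first boxes of the rows. ∎

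We now show that
$$\mathcal C=\langle\bar K_\alpha\rangle,\qquad \mathcal C_+=\langle K_\alpha\rangle,\qquad \mathcal S\cap\mathcal C=\langle GP_\nu\rangle,\qquad \mathcal S\cap\mathcal C_+=\langle GQ_\nu\rangle. \tag{2}$$

By Lemma 3 and Theorem A, each family lies in the corresponding module on the left. These modules are closed under infinite sums whose terms have lowest degrees tending to infinity. For the divisibility condition, this holds because dividing by $\prod(2+\beta x_k)$ does not change the lowest degree, so the quotients can be summed. This proves the inclusions $\supseteq$.

Conversely, take a nonzero $f$ in one of the four modules on the left. By Lemmas 4 and 5, its leading term is a $\mathbb Z[\beta]$-multiple of the leading term of a member of the corresponding family. Subtract that multiple and repeat. The leading composition moves strictly later at each step. There are finitely many compositions of each size, so the remainders tend to zero. This proves (2).

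The equalities in Theorem B follow from (2), and the containment follows from $\mathcal C_+\subseteq\mathcal C$. Finally, Theorem A and Lemma 3 give $GP_{\lambda/\mu}\in\mathcal S\cap\mathcal C$ and $GQ_{\lambda/\mu}\in\mathcal S\cap\mathcal C_+$. ∎
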